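\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mt}{\widetilde{M}}
\newcommand{\Ft}{\widetilde{\cF}}
\newcommand{\suniv}{S^1_{univ}}
\DeclareMathOperator{\diam}{diam}

\title[Minimality by counting]{A counting proof of minimality on the universal circle of uniform foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fenley and Potrie proved that, for a uniform foliation of a closed $3$-manifold with Gromov hyperbolic leaves, the fundamental group acts minimally on the universal circle and has dense orbits on pairs of distinct points. We give a short proof by counting deck transformations. It treats all manifolds at once, and uses neither the JSJ decomposition, nor hyperbolization, nor the continuous extension of leaves to the sphere at infinity.
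\end{abstract}

\maketitle

\section{Introduction}

Let $\cF$ be a foliation by surfaces of a closed connected Riemannian $3$-manifold $M$, and let $\Ft$ be its lift to the universal cover $\mt$. The foliation is \emph{uniform} if the Hausdorff distance between any two leaves of $\Ft$ is finite. Examples include fibrations over the circle and, more generally, Thurston's slitherings \cite{Thurston}. Following \cite{FP}, we call $\cF$ \emph{uniform hyperbolic} if in addition the universal cover of each leaf is a Gromov hyperbolic plane. Each leaf $L$ of $\Ft$ then has a circle at infinity\footnote{This is the setting of \cite[\S 2]{FP}, where Candel's theorem \cite{Candel} is used to make the leaves negatively curved. We need no curvature bound. All we use about the topology of the boundary of $L$ is that it is nonempty and has no isolated points.} $S^1(L)$.

To compare these circles one needs $\cF$ to be \emph{$\R$-covered}, which means that the leaf space of $\Ft$ is a line.

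\begin{teo}[Fenley--Potrie]\label{teo-Rcovered}
Every uniform hyperbolic foliation of a closed $3$-manifold is $\R$-covered.
\end{teo}

In \cite{FP} this is proved for all uniform Reebless foliations. We reprove only the case stated, which is the one the main theorem needs. It implies that the circles $S^1(L)$ are canonically identified with a single \emph{universal circle} $\suniv$, on which $\pi_1(M)$ acts (see \S\ref{ss.universal}).

The purpose of this note is to give a simpler proof of the main theorem of \cite{FP}.

\begin{teo}[Fenley--Potrie]\label{teo-Minimal}
If $\cF$ is a uniform hyperbolic foliation of a closed $3$-manifold $M$, then every orbit of $\pi_1(M)$ in $\suniv$ is dense. Moreover, a residual set of pairs of distinct points of $\suniv$ have dense orbit under the diagonal action.
\end{teo}

The model for this statement is the action of a hyperbolic group on its boundary \cite[\S 8.2]{Gromov}. The main difficulty in \cite{FP} is to rule out a global fixed point in $\suniv$. This is done in \cite[\S 4]{FP} by separate arguments for Seifert, atoroidal and solvable manifolds, and for manifolds with a non-trivial JSJ decomposition. The atoroidal case uses Thurston's continuous extension of leaves, and the last case uses a reconstruction of $\suniv$ from the JSJ tree. An alternative through topological Anosov flows is also sketched there. Fixed points play the same role for hyperbolic approximate groups, where Cordes, Hartnick and Toni\'c \cite{CHT} show that they are the only obstruction to minimality on the boundary.

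We prove minimality directly, with no separate discussion of fixed points. The idea is the following. For a suitable leaf $L$ and base point $o\in L$, each $x\in L$ is close to $\gamma_x o$ for some deck transformation $\gamma_x$ which nearly preserves $L$. Suppose that the orbit of $\zeta\in S^1(L)$ misses an interval, and let $x$ range over a sector of $L$ facing the middle of that interval. The ray from $x$ to $\gamma_x\zeta$ must pass near $o$, so $\gamma_x^{-1}o$ lies near the ray from $o$ to $\zeta$. Thus inversion in $\pi_1(M)$ injects a sector into a bounded neighborhood of a ray. This is impossible, because the sector grows faster than linearly. The same observation about rays then gives the statement on pairs.

The count is a coarse version of a known principle: a unimodular group acting properly and cocompactly on a non-elementary hyperbolic space fixes no point at infinity. See \cite{CCMT}, and compare \cite{SW} and the mass transport technique of \cite{BLPS}. None of these results is used below. Two parts of the argument follow the outline of \cite{FP}, with shorter proofs: the reduction of Theorem~\ref{teo-Rcovered} to compact leaves, and the passage from minimality to pairs by contracting intervals. No result of \cite{FP} is assumed.

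The version for branching foliations is deduced in \cite[\S 6]{FP} from the one for foliations by approximation, so we do not return to it.

\section{Preliminaries}

Throughout, $\cF$ is uniform hyperbolic and of class $C^{1,0+}$, as in \cite{FP}. We write $\Gamma=\pi_1(M)$ for the deck group, $d$ for the distance in $\mt$, and $d_H$ for the associated Hausdorff distance. The path distance in a leaf $L$ of $\Ft$ is $d_L$, so that $d\le d_L$ on $L$.

\subsection{Reebless foliations}\label{ss.reebless}
Every compact leaf of $\cF$ has negative Euler characteristic, since its universal cover is a Gromov hyperbolic plane. In particular $\cF$ has no Reeb components. The theorems of Novikov \cite{Nov} and Palmeira \cite{Palmeira} then give the following (see also \cite[Chapter 4]{Calegari}).
\begin{itemize}
\item $\mt$ is homeomorphic to $\R^3$. Each leaf of $\Ft$ is a properly embedded plane, and separates $\mt$ into two \emph{sides}.
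\item A \emph{transversal}, that is, an arc transverse to $\Ft$, meets each leaf at most once.
\item The leaf space $\cL$ of $\Ft$ is a simply connected $1$-manifold, possibly non-Hausdorff. If it is Hausdorff, it is homeomorphic to $\R$.
\end{itemize}

\subsection{Boundaries at infinity}\label{ss.boundaries}
Let $L$ be a leaf of $\Ft$ and let $o\in L$. Since $(L,d_L)$ is a proper geodesic Gromov hyperbolic space, $\overline L=L\cup S^1(L)$ is compact and metrizable, and $o$ is joined to each point of $S^1(L)$ by a geodesic ray. Quasi-isometries induce homeomorphisms of boundaries, and two at bounded distance from each other induce the same one. A \emph{$\lambda$-quasigeodesic ray} is a map $q:[0,\infty)\to L$ with
\[
\lambda^{-1}|t-t'|-\lambda\le d_L(q(t),q(t'))\le\lambda|t-t'|+\lambda .
\]
We use two standard facts \cite[III.H.1 and III.H.3]{BH}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Given disjoint closed sets $P,Q\subset\overline L$ and $\lambda\ge1$, there is $D_0$ such that every $\lambda$-quasigeodesic ray starting in $P$ with ideal point in $Q$ passes within $d_L$-distance $D_0$ of $o$.
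\item\label{B2} Suppose that $y_n\in L$ converges to $\eta\in S^1(L)$. If $r_n$ are geodesic rays from $o$ with $d_L(y_n,r_n)$ bounded, then the ideal points of the $r_n$ converge to $\eta$.
\end{enumerate}
The first holds because the Gromov product at $o$ is bounded on $P\times Q$ and quasigeodesics stay close to geodesics. The second is part of the description of the topology of $\overline L$.

\subsection{Universal circles}\label{ss.universal}
In this subsection we assume that $\cF$ is $\R$-covered, and recall the construction of $\suniv$ from \cite{Thurston,CalegariR,Fen2002}. It rests on the following lemma from \cite{FenleyQI}.

\begin{lemma}\label{l.proper}
For every $a>0$ there is $\phi(a)$ such that any two points $x,y$ of a leaf $L$ of $\Ft$ with $d(x,y)\le a$ satisfy $d_L(x,y)\le\phi(a)$.
\end{lemma}

\begin{proof}
Otherwise there are $x_n,y_n\in L_n$ with $d(x_n,y_n)\le a$ and $d_{L_n}(x_n,y_n)\to\infty$. After applying deck transformations and passing to a subsequence, $x_n\to x$ and $y_n\to y$. As $\cL$ is Hausdorff, $x$ and $y$ lie in one leaf. Cover a path from $x$ to $y$ in that leaf by a finite chain of foliation boxes. For large $n$, the plaque of $x_n$ continues along this chain to a plaque of the last box. This is the plaque of $y_n$, because $L_n$ meets a box in at most one plaque. So $d_{L_n}(x_n,y_n)$ is bounded, a contradiction.
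\end{proof}

Suppose that $d_H(F,L)\le C$, and let $\tau:F\to L$ be any map which moves points by at most $C$ in $\mt$. Cutting a geodesic of $F$ into pieces of length at most $1$ gives
\[
d_L(\tau x,\tau y)\le\phi(2C+1)\,(d_F(x,y)+1).
\]
The same holds for such a map from $L$ to $F$, and the two compositions are within $\phi(2C)$ of the identity. Hence \emph{$\tau$ is a quasi-isometry whose constants depend only on $C$}.

By Lemma~\ref{l.proper}, all maps $F\to L$ which move points a bounded distance induce the same homeomorphism $S^1(F)\to S^1(L)$. These homeomorphisms are therefore compatible with composition and with deck transformations. The universal circle $\suniv$ is obtained by identifying all the circles at infinity through them. In terms of any one leaf $L$, we have $\suniv=S^1(L)$, and $\gamma\in\Gamma$ acts by the boundary map of $\tau\circ\gamma|_L$, where $\tau:\gamma L\to L$ is as above. We write this action as $\zeta\mapsto\gamma\zeta$.

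\section{Uniform foliations: proof of Theorem \ref{teo-Rcovered}}

A reader who takes the universal circle as given can skip this section.

Passing to a double cover, we assume that $\cF$ is transversely oriented. Suppose that $\cL$ is not Hausdorff, so that some sequence of leaves $E_n$ converges to two distinct leaves $L$ and $F$. Put $R=d_H(L,F)$. We have:
\begin{equation}\label{e.nonsep}
\text{\emph{no leaf separates $L$ from $F$, and no transversal meets both.}}
\end{equation}
Indeed, the sides of a separating leaf would be disjoint neighborhoods of $L$ and $F$ in $\cL$. Given a transversal from $L$ to $F$, the leaf through an interior point would be a separating leaf. The same statement holds for each pair $\gamma L,\gamma F$ with $\gamma\in\Gamma$.

\begin{lemma}\label{l.finite}
A compact set $K\subset\mt$ meets only finitely many translates of $L$, and only finitely many translates of $F$.
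\end{lemma}

\begin{proof}
By symmetry it is enough to treat $L$. Suppose that infinitely many distinct leaves $\gamma_iL$ meet $K$. Then all the $\gamma_iL$ and $\gamma_iF$ meet the closed $R$-neighborhood of $K$, which is covered by finitely many foliation boxes. After reindexing, $\gamma_1L,\gamma_2L,\gamma_3L$ cross one transversal in this order, and $\gamma_1F,\gamma_2F,\gamma_3F$ all cross a transversal $t$.

Since $t$ meets $\gamma_2F$, it misses $\gamma_2L$ by \eqref{e.nonsep}. So $\gamma_1F$ and $\gamma_3F$ lie on the same side of $\gamma_2L$, while $\gamma_1L$ and $\gamma_3L$ lie on opposite sides. Hence $\gamma_2L$ separates $\gamma_iL$ from $\gamma_iF$ for $i=1$ or $i=3$, contrary to \eqref{e.nonsep}.
\end{proof}

We finish with the Euler characteristic argument for dead end components, due to Goodman \cite{Goodman}.

\begin{proof}[Proof of Theorem \ref{teo-Rcovered}]
Applied to a compact fundamental domain, Lemma~\ref{l.finite} shows that the stabilizers $\Gamma_L$ and $\Gamma_F$ act cocompactly on $L$ and $F$. The $\Gamma_L$-translates of $F$ all meet the closed $R$-ball about a fixed point of $L$, so there are finitely many of them. Thus $H=\Gamma_L\cap\Gamma_F$ has finite index in $\Gamma_L$, and by symmetry in $\Gamma_F$.

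It follows that $L/H$ and $F/H$ are disjoint closed surfaces of negative Euler characteristic in $N=\mt/H$. Both inclusions are homotopy equivalences, as $L$, $F$ and $\mt$ are contractible. So both surfaces represent the nonzero element of $H_2(N;\Z/2)\cong\Z/2$, and their union bounds a compact submanifold $W\subset N$. The preimage of $W$ in $\mt$ is the closure of either the region between $L$ and $F$ or its complement.

Suppose that the transverse orientation points into $W$ along one boundary component and out of $W$ along the other. Up to exchanging the two leaves, $F$ is then on the positive side of $L$, and $L$ is on the negative side of $F$. For large $n$, the leaf $E_n$ lies between $L$ and $F$ and is joined to each of them by a transversal. So $L$ is on the negative side of $E_n$ and $F$ is on its positive side, contrary to \eqref{e.nonsep}.

Hence there is a nowhere vanishing vector field on $W$, transverse to the foliation, which points outward along all of $\partial W$. By the Poincar\'e--Hopf theorem $\chi(W)=0$. Then $\chi(L/H)+\chi(F/H)=\chi(\partial W)=2\chi(W)=0$, a contradiction.
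\end{proof}

\section{Proof of Theorem \ref{teo-Minimal}}

We may represent $\suniv$ by any leaf, and we begin by choosing a convenient one. For slitherings, the next lemma is immediate from Thurston's estimate on the distance between leaves \cite[\S 2]{Thurston}. In general it follows from Baire's theorem.

\begin{lemma}\label{l.return}
There are a leaf $L$ of $\Ft$, a point $o\in L$ and $C>0$ such that for every $x\in L$ some $\gamma_x\in\Gamma$ satisfies
\[
d(\gamma_xo,x)\le C\qquad\text{and}\qquad d_H(\gamma_xL,L)\le C.
\]
\end{lemma}

\begin{proof}
Let $\Lambda\subset\cL\cong\R$ be a minimal nonempty closed $\Gamma$-invariant set, which exists because $M$ is compact. Fix $L\in\Lambda$ and $o\in L$. The function $h(E)=d_H(E,L)$ is finite on $\cL$ because $\cF$ is uniform.

Each set $\{h\le c\}$ is closed. Indeed, let $E_n\to E$ with $h(E_n)\le c$. Every point of $E$ is a limit of points of the $E_n$, so it is within $c$ of $L$. Every point of $L$ is within $c$ of some $y_n\in E_n$, and any limit point of $(y_n)$ lies in $E$ since $\cL$ is Hausdorff.

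Consider the set of points of $\Lambda$ near which $h|_\Lambda$ is bounded. It is open in $\Lambda$, it is nonempty by Baire's theorem, and it is invariant because $h(\gamma E)\le h(E)+h(\gamma L)$. By minimality it is all of $\Lambda$, so $h$ is bounded on compact subsets of $\Lambda$. Choose $C\ge\diam M$ which bounds $h$ on the leaves of $\Lambda$ passing within $\diam M$ of $o$.

Given $x\in L$, choose $\gamma_x$ with $d(\gamma_xo,x)\le\diam M$. The leaf $\gamma_x^{-1}L\in\Lambda$ passes within $\diam M$ of $o$, so $d_H(\gamma_xL,L)=h(\gamma_x^{-1}L)\le C$.
\end{proof}

Fix $L$, $o$, $C$ and the elements $\gamma_x$, and identify $\suniv$ with $S^1(L)$. Write $|x|=d_L(o,x)$. For each $\zeta\in S^1(L)$, fix a unit speed geodesic ray $r_\zeta$ in $L$ from $o$ to $\zeta$. Both parts of the theorem come from the following observation.

\begin{lemma}\label{l.ray}
Let $V\subset S^1(L)$ be open and nonempty. There are an open set $\Omega\subset\overline L$ which meets $S^1(L)$, and $D\ge1$, with the following property. If $x\in\Omega\cap L$ and $\zeta\in S^1(L)$ satisfy $\gamma_x\zeta\notin V$, then for some $t\ge0$
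\[
d(\gamma_x^{-1}o,\,r_\zeta(t))\le D\qquad\text{and}\qquad D^{-1}|x|-D\le t\le D|x|+D .
\]
\end{lemma}

\begin{proof}
Let $\Omega$ be an open neighborhood in $\overline L$ of a point of $V$, with closure disjoint from $S^1(L)\setminus V$. Given $x$ and $\zeta$, choose $\tau:\gamma_xL\to L$ which moves points by at most $C$ and sends $\gamma_xo$ to $x$. By \S\ref{ss.universal}, $q=\tau\circ\gamma_x\circ r_\zeta$ is a $\lambda$-quasigeodesic ray, with $\lambda$ depending only on $C$. It starts at $x\in\Omega$ and its ideal point is $\gamma_x\zeta\notin V$. By \ref{B1} there is $t$ with $d_L(o,q(t))\le D_0$, where $D_0$ does not depend on $x$ or $\zeta$. Therefore
\[
d(\gamma_x^{-1}o,r_\zeta(t))=d(o,\gamma_xr_\zeta(t))\le D_0+C .
\]
Also $d_L(q(0),q(t))$ differs from $|x|$ by at most $D_0$, so the quasigeodesic inequalities give the bounds on $t$.
\end{proof}

\begin{prop}\label{p.minimal}
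Every orbit of $\Gamma$ in $S^1(L)$ is dense.
\end{prop}

\begin{proof}
Suppose that the orbit of $\zeta$ misses a nonempty open set $V$, and take $\Omega$ and $D$ from Lemma~\ref{l.ray}. We estimate in two ways the cardinality of
\[
G_R=\{\gamma_x : x\in\Omega\cap L,\ |x|\le R\}\subset\Gamma .
\]

The points $\gamma^{-1}o$ with $\gamma\in G_R$ are distinct, and by Lemma~\ref{l.ray} they lie within $D$ of $r_\zeta([0,DR+D])$. So they lie in the closed balls of $\mt$ of radius $D+1$ centered at $r_\zeta(j)$, for integers $0\le j\le DR+D$. Each such ball contains at most $m=\#\{\gamma\in\Gamma: d(o,\gamma o)\le2D+2\}<\infty$ points of the orbit $\Gamma o$. Hence
\begin{equation}\label{e.upper}
\#G_R\le m\,(DR+D+1).
\end{equation}

On the other hand, put $s=\phi(2C)+1$. If $\gamma_x=\gamma_y$ then $d(x,y)\le2C$, so $d_L(x,y)<s$ by Lemma~\ref{l.proper}. Choose any $k$ distinct points of the infinite set $\Omega\cap S^1(L)$. After some time $T$, the rays from $o$ to these points stay in $\Omega$, and by \ref{B2} they stay at $d_L$-distance at least $s$ from each other. Their points at the times $T,T+s,T+2s,\dots$ not exceeding $R$ thus give distinct elements of $G_R$. Hence
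\begin{equation}\label{e.lower}
\#G_R\ge k\,(R-T)/s .
\end{equation}

Letting $R\to\infty$ in \eqref{e.upper} and \eqref{e.lower} gives $k\le mDs$. This is absurd, since $k$ is arbitrary.
\end{proof}

For the statement on pairs, we first contract the complement of one open set into another.

\begin{lemma}\label{l.contract}
For all nonempty open sets $U,V\subset S^1(L)$ there is $\gamma\in\Gamma$ with $\gamma(S^1(L)\setminus V)\subset U$.
\end{lemma}

\begin{proof}
We may assume that $V\ne S^1(L)$. Take $\Omega$ and $D$ from Lemma~\ref{l.ray}, choose $x_n\in\Omega\cap L$ with $|x_n|\to\infty$, and put $Z_n=\gamma_{x_n}^{-1}(S^1(L)\setminus V)$. By that lemma, each ray $r_\zeta$ with $\zeta\in Z_n$ passes within $D$ of $\gamma_{x_n}^{-1}o$ in $\mt$, at a time $t\ge D^{-1}|x_n|-D$. Let $y_n$ be such a point on one of these rays. Then $|y_n|\to\infty$, and by Lemma~\ref{l.proper} all these rays pass within $d_L$-distance $\phi(2D)$ of $y_n$.

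Pass to a subsequence so that $y_n\to\eta\in S^1(L)$. By \ref{B2}, every neighborhood of $\eta$ contains $Z_n$ for large $n$. Proposition~\ref{p.minimal} gives $\beta\in\Gamma$ with $\beta\eta\in U$. Then $\beta Z_n\subset U$ for large $n$, and we take $\gamma=\beta\gamma_{x_n}^{-1}$.
\end{proof}

Together with Proposition~\ref{p.minimal}, the next statement completes the proof of Theorem~\ref{teo-Minimal}.

\begin{prop}\label{p.pairs}
Let $X$ be the space of ordered pairs of distinct points of $S^1(L)$. The points of $X$ with dense $\Gamma$-orbit form a residual set.
\end{prop}

\begin{proof}
Let $U_1\times V_1$ and $U_2\times V_2$ be nonempty open boxes in $X$, so that $U_i\cap V_i=\emptyset$. By Lemma~\ref{l.contract} there is $\gamma$ with $\gamma(S^1(L)\setminus V_1)\subset U_2$. Then
\[
\gamma U_1\subset U_2\qquad\text{and}\qquad \gamma V_1\supset S^1(L)\setminus U_2\supset V_2,
\]
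so $\gamma(U_1\times V_1)$ meets $U_2\times V_2$. Thus the union of the translates of any nonempty open box is open and dense in $X$. Intersecting these unions over a countable basis of boxes gives a residual set of points with dense orbit. It is nonempty by Baire's theorem.
\end{proof}

\end{document}
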